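\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lemmaA}{Lemma A}

\title{Planar graphs have independence ratio greater than $4/17$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the 4 Color Theorem (4CT), a planar graph on $n$ vertices always has $\frac n4$ pairwise nonadjacent vertices. Erd\H{o}s asked for an easier proof of this fact. Without the 4CT, Albertson obtained the bound $\frac{2n}9$ in 1976, and Cranston and Rabern obtained $\frac{3n}{13}$ in 2016. We prove the bound $\frac{4n+1}{17}$, using neither the 4CT nor a computer.
\end{abstract}

\section{Introduction}

A set of vertices is \emph{independent} if no two of them are adjacent. For a graph $G$, we write $\alpha(G)$ for the maximum size of an independent set and $|G|$ for the number of vertices. The quotient $\alpha(G)/|G|$ is the \emph{independence ratio} of $G$.

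The smallest independence ratio of a planar graph is $\frac14$, attained by $K_4$. The only known proof of the lower bound goes through the 4 Color Theorem~\cite{AH,AHK,RSST}, and so depends on a computer. In 1968 Erd\H{o}s (see~\cite{Berge}) asked for an easier one. Albertson~\cite{Albertson} proved the bound $\frac29$ without the 4 Color Theorem; this bound also follows from the later result that planar graphs are $\frac92$-colorable~\cite{CR92}. Cranston and Rabern~\cite{CR} raised it to $\frac3{13}$, which as far as we know has not been improved since. The Albertson--Berman conjecture on induced forests offered another route to $\frac14$, but it was disproved in 2026~\cite{Jung,Makarov}, and~\cite{Makarov} lists the problem of Erd\H{o}s as still open. We do not solve that problem, but we reduce the distance to $\frac14$ from $\frac1{52}$ to $\frac1{68}$.

\begin{thm}\label{main}
Every planar graph with $n\ge1$ vertices has an independent set of size at least $\frac{4n+1}{17}$.
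\end{thm}

Like~\cite{Albertson} and~\cite{CR}, we study a minimal counterexample. We show that some configurations are \emph{reducible}, meaning that they cannot occur in it, and we use discharging to show that one of them must occur. Our proof differs from theirs in two main ways. First, the earlier proofs exclude separating 3-cycles, while we also exclude separating 4-cycles and all separating 5-cycles except those around a single vertex. This is an analogue for independent sets of a theorem of Birkhoff~\cite{Birkhoff} on colorings. It determines the structure within distance 2 of each vertex, so we rarely need to consider unexpected coincidences among vertices. Second, a vertex of degree 5 takes much of its charge from vertices at distance 2. These are the vertices that can be used together with it in a reduction.

After a short example in Section~\ref{warmup}, we give the discharging argument in Section~\ref{discharging}. The reducibility lemmas that it needs are proved in Section~\ref{reducibility}.

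We now fix terminology. A \emph{$k$-vertex} has degree $k$, and a \emph{major} vertex has degree at least 7. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A cycle in a plane graph is \emph{separating} if each of its two sides contains a vertex. In a plane triangulation, the \emph{link} of $v$ is the cycle through the neighbors of $v$ in their order around $v$. If $vxy$ and $wxy$ are the two faces on an edge $xy$, then $v$ and $w$ are \emph{opposite}. We also say that $w$ is the \emph{corner} of $v$ \emph{across} $xy$, and that $x$ and $y$ are its \emph{pivots}. Each neighbor $x$ of $v$ is a pivot of two corners of $v$, called the corners of $v$ \emph{at} $x$; they lie two places before and two places after $v$ on the link of $x$. A \emph{$k$-neighbor} or \emph{$k$-corner} is a neighbor or corner of degree $k$.

\section{Discharging: A Warmup}\label{warmup}

The following count is not needed later, but it shows the idea behind our rules.

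\begin{lemmaA}
Let $G$ be a plane triangulation with minimum degree 5, no separating cycle of length at most 4, and no two opposite 5-vertices. Either some major vertex $w$ has at least $d(w)-4$ corners of degree 5, or some 5-vertex has at least three 6-corners.
\end{lemmaA}

\begin{proof}
Suppose not. Give each vertex $v$ charge $d(v)-6$; by Euler's formula the total is $-12$. Let each major vertex give $\frac13$ to each of its 5-corners. A 5-vertex has at least three major corners, so it ends with nonnegative charge. A major vertex $w$ ends with at least $d(w)-6-\frac13(d(w)-5)\ge\frac13$. So the total is nonnegative, a contradiction.
\end{proof}

We will see that the first outcome is reducible when the 5-corners are pairwise nonadjacent. In the second outcome, two of the 6-corners share a pivot. If the 5-vertex has no 5-neighbor, then either this configuration is reducible or the shared pivot is major. In the latter case the pivot can pay the 5-vertex from the $\frac13$ that it has left. Most of the remaining work concerns adjacent 5-vertices.

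\section{Discharging}\label{discharging}

For a graph $H$, let
\[
\sigma(H)=17\alpha(H)-4|H|.
\]
Theorem~\ref{main} says that $\sigma(H)\ge1$ for each nonempty planar graph $H$. Suppose that this fails. For the rest of the paper, $G$ is a nonempty plane graph with $\sigma(G)\le0$ that has as few vertices as possible and, subject to this, as many edges as possible. Since $K_5$ is not planar, $|G|\ge9$. Adding an edge cannot increase $\sigma$, so $G$ is a triangulation.

We first state six lemmas about $G$, whose proofs are in Section~\ref{reducibility}.

\begin{lem}\label{local}
The minimum degree of $G$ is 5. For each vertex $w$, the link of $w$ is an induced cycle, and the vertices at distance 2 from $w$ also induce a cycle, called the \emph{ring} of $w$. The ring contains $d(w)$ distinct corners, each adjacent to exactly two vertices of the link. Between the two corners at a neighbor $x$, it has $d(x)-5$ further vertices, whose only neighbor on the link is $x$.
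\end{lem}

In particular, opposite vertices have exactly two common neighbors. Also, two corners of $w$ are adjacent if and only if they share a pivot of degree 5.

\begin{lem}\label{opposite}
No two 5-vertices of $G$ are opposite.
\end{lem}

A \emph{cluster} is a component of the subgraph induced by the 5-vertices. Any two nonadjacent neighbors of a 5-vertex are opposite, so by Lemma~\ref{opposite} each cluster is a clique. It has one, two, or three vertices, and we call it a \emph{single}, a \emph{pair}, or a \emph{triple}. On any link, distinct clusters have at least two other vertices between them, again by Lemma~\ref{opposite}. Let $s(w)$ be the number of clusters that contain a corner of $w$.

\begin{lem}\label{corners}
\leavevmode
\begin{enumerate}
\item[(a)] Two nonadjacent 5-corners of a 6-vertex cannot share a pivot, and cannot lie across antipodal edges of its link.
\item[(b)] Each major vertex $w$ has $s(w)\le d(w)-5$.
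\end{enumerate}
\end{lem}

Let $x$ be a 6-neighbor of a 5-vertex $v$. If both corners of $v$ at $x$ are 6-vertices, then $x$ is a \emph{flat} neighbor of $v$. If one of them is a 6-vertex $y$ and the other is a major vertex $w$, then $v$ is \emph{hooked to $w$ along $x$}. In this case $v$, $w$, $y$ alternate around $x$, so the two corners of $w$ at $x$ are $v$ and $y$.

\begin{lem}\label{flat}
Let $v$ be a 5-vertex with a flat neighbor $x$, and let $y$ and $y'$ be the corners of $v$ at $x$. Every other 6-corner of $v$, and every 5-vertex on the ring of $v$, is adjacent to $y$ or $y'$.
\end{lem}

\begin{lem}\label{hook}
Suppose that $d(w)\in\{7,8\}$ and $s(w)=d(w)-5$. Let $v$ be a 5-vertex that is not a single and is hooked to $w$ along $x$. Then $v$ lies in a pair. Further, there is a pair $\{u,v'\}$ such that $u$ is on the link of $w$, vertex $v'$ is a corner of $w$, and $x$ is the neighbor of $u$ on this link that is not a pivot of $v'$.
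\end{lem}

For a triple $\{v_1,v_2,v_3\}$ we use the names in Figure~\ref{fig}(a). Vertex $a_i$ is the corner of $v_i$ across the edge joining the other two vertices of the triple, and $b_i$ is the neighbor of $v_i$ adjacent to neither of them. The corners of $v_1$ are, in cyclic order, $a_1,b_2,c_3,c_2,b_3$, where $c_j$ lies across $a_jb_1$.

\begin{lem}\label{triple}
Let $w$ be one of the vertices $b_1,b_2,b_3$ of a triple. If $d(w)=8$, or if $d(w)=7$ and another of these three vertices has degree 6, then $s(w)\le d(w)-6$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=15pt,font=\small}]
\node (v1) at (90:.7) {$v_1$}; \node (v2) at (210:.7) {$v_2$}; \node (v3) at (330:.7) {$v_3$};
\node (a3) at (150:1.6) {$a_3$}; \node (a1) at (270:1.6) {$a_1$}; \node (a2) at (30:1.6) {$a_2$};
\node (b1) at (90:1.9) {$b_1$}; \node (b2) at (210:1.9) {$b_2$}; \node (b3) at (330:1.9) {$b_3$};
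\node (c3) at (122:2.6) {$c_3$}; \node (c2) at (58:2.6) {$c_2$};
\foreach \p/\q in {v1/v2,v2/v3,v3/v1,v1/a2,v1/a3,v1/b1,v2/a1,v2/a3,v2/b2,v3/a1,v3/a2,v3/b3,a3/b1,b1/a2,a2/b3,b3/a1,a1/b2,b2/a3,c3/a3,c3/b1,c2/a2,c2/b1} \draw (\p)--(\q);
\node[draw=none] at (0,-2.4) {(a)};
\begin{scope}[shift={(6.5,-1.3)},scale=1.3]
\node (w) at (0,0) {$w$}; \node (u1) at (-.87,.5) {$u_1$}; \node (u2) at (0,1) {$u_2$};
\node (u3) at (.87,.5) {$u_3$}; \node (v) at (-.87,1.5) {$v$}; \node (m) at (0,2) {$m$};
\node (y) at (.87,1.5) {$y$}; \node (g) at (-1.8,1.2) {$g$}; \node (f) at (-1.1,2.5) {$f$};
\node (mm) at (1.73,1) {$m'$}; \node (rr) at (1.73,2) {$r'$}; \node (r) at (.87,2.5) {$r$};
\foreach \p/\q in {w/u1,w/u2,w/u3,u1/u2,u2/u3,v/u1,v/u2,v/m,v/f,v/g,g/u1,g/f,f/m,m/u2,y/u2,y/u3,y/m,y/r,y/rr,y/mm,m/r,r/rr,rr/mm,mm/u3} \draw (\p)--(\q);
\end{scope}
\node[draw=none] at (6.5,-2.4) {(b)};
\end{tikzpicture}
\caption{(a) A triple, its neighbors, and the corners of $v_1$. (b) A 5-vertex $v$ hooked to $w$ along $u_2$.}
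\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{main}]
Give each vertex $v$ initial charge $6(d(v)-6)$. By Euler's formula these charges sum to $-72$. Each 5-vertex $v$ now receives charge by the following rules.

\begin{enumerate}
\item[(R1)] Each major corner of $v$ gives $v$ charge 1 for each of its two pivots that is not a 5-vertex.

\item[(R2)] Let $x$ be a major neighbor of $v$, and let $k$ be the number of 6-corners of $v$ at $x$. If $v$ is a single, then $x$ gives it 2 when $k=2$, and nothing otherwise. If $v$ lies in a pair and $x$ is adjacent to both vertices of the pair, then $x$ gives it $\min\{k,1\}$. In all other cases $x$ gives it $k$.

\item[(R3)] If $v$ is not a single, then whenever $v$ is hooked to $w$ along a vertex $x$, it gets 1 from $w$.

\item[(R4)] Suppose that $v$ is the vertex $v_1$ of a triple and has a flat neighbor. If $b_1$ is flat, then $a_1$ gives it 2. If $a_3$ is flat, then $b_3$ gives it 1, and it gets 1 more from $b_1$ if $b_1$ is major and from $c_2$ if not. If $a_2$ is flat, then the same holds with subscripts 2 and 3 exchanged.
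\end{enumerate}

By Lemma~\ref{flat}, in the setting of (R4) we have
\begin{equation}\label{majors}
\text{$b_1$ flat}\ \Longrightarrow\ \text{$a_1,b_2,b_3$ major};
\qquad\qquad
\text{$a_3$ flat}\ \Longrightarrow\ \text{$b_3,c_2$ major}.
\end{equation}
So $v_1$ has only one flat neighbor, and only major vertices give charge. In particular, each 6-vertex keeps charge 0. We show that all other vertices also finish with nonnegative charge, which is a contradiction. By symmetry we do not mention again the case of (R4) where $a_2$ is flat.

\medskip
\noindent\textbf{Vertices of degree 5.}
We must show that each 5-vertex $v$ receives at least 6. By Lemma~\ref{opposite}, each corner of $v$ is a 6-vertex or is major.

Let $v$ be a single with $t$ major corners. If $t\ge3$, then (R1) suffices. Otherwise $v$ has at least three 6-corners. These are pairwise nonadjacent, so by Lemma~\ref{flat} no neighbor of $v$ is flat. At least $5-2t$ neighbors of $v$ are pivots of two 6-corners, so they are major. Thus $v$ receives at least $2t+2(5-2t)\ge6$.

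Now suppose that $v$ is not a single, and let $x$ be a neighbor of $v$ with $d(x)\ge6$. The \emph{yield} of $x$ is the charge that $v$ gets for the pivot $x$ by (R1), from $x$ by (R2), and along $x$ by (R3). If at least one corner of $v$ at $x$ is major, then the yield is 2. If both are 6-vertices, then the yield is 0 when $x$ is flat, 1 when $v$ lies in a pair and $x$ is a major common neighbor of that pair, and 2 otherwise.

If $v$ lies in a pair, then it has four such neighbors $x$, and two of them are common neighbors of the pair. If none is flat, then $v$ receives at least $2+2+1+1$. If one is flat, then by Lemma~\ref{flat} there is at most one further 6-corner, and it shares the pivot of degree 5 with one of the first two. So each of the other three neighbors has yield 2. Finally, if $v$ lies in a triple, then it has three such neighbors. Each has yield 2 unless it is flat, in which case (R4) supplies the missing 2.

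\medskip
From now on $w$ is a major vertex; let $d=d(w)$ and $s=s(w)$. We first bound the effect of (R4), using~\eqref{majors}. If $a_3$ is flat, then $v_1$ is not hooked along $a_2$, and $b_1$ gives it at most 1 by (R2). If $b_1$ is flat, then $a_1$ gives at most 1 to each of $v_2$ and $v_3$. This gives the following bounds.
\begin{enumerate}
\item[(i)] Vertex $w$ gives each 5-neighbor at most 2.
\item[(ii)] If a 5-corner of $w$ has exactly $j$ pivots of degree at least 6, and $j\ge1$, then $w$ gives it at most $2j$.
\item[(iii)] If $w$ is a vertex $a_i$ of a triple, then $w$ gives the whole triple at most 4.
\end{enumerate}

\noindent\textbf{Vertices of degree at least 9.}
We assign each unit of charge given by $w$ to a vertex of its link, so that no vertex is assigned more than 2. This suffices, since $2d\le6(d-6)$.

A unit given to a neighbor is assigned to that neighbor. A unit given by (R1) is assigned to the pivot for which it is paid, and a unit given by (R3) is assigned to the vertex $x$ in that rule. So far, each 5-vertex on the link has at most 2, by (i). Every other vertex $x$ on the link also has at most 2, because $w$ has two corners at $x$, and if one is hooked along $x$ then the other is a 6-vertex.

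It remains to assign the units given to corners by (R4). If $w=a_1$, then we assign one unit to each of $v_2$ and $v_3$, which so far have at most 1. If $w\in\{b_3,c_2\}$, then we assign the unit to $a_2$. To see that this is allowed, let $z$ be the corner of $w$ at $a_2$ other than $v_1$. It lies on the part of the ring of $v_1$ that runs from $b_3$ to $c_2$ through neighbors of $a_2$. If $z$ is an end of this path, then it is major. Otherwise it is adjacent to neither $b_2$ nor $c_3$, so by Lemma~\ref{flat} it is not a 5-vertex. Since also $v_1$ is not hooked along $a_2$, the only other unit assigned to $a_2$ is the one given to $v_1$ by (R1).

\medskip
\noindent\textbf{Vertices of degree 7 or 8.}
For a cluster $K$, we define $\ell(K)$ by how it meets the link of $w$. If $K$ misses the link, then $\ell(K)=0$. If $K$ has one vertex on the link, then $\ell(K)$ is the charge that $w$ gives to this vertex. If $K$ has two vertices on the link, then $\ell(K)=2$. Let $L=\sum_K\ell(K)$.

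We claim that $w$ gives away at most $L+4s$. A cluster that misses the link contains at most one corner, which gets at most 4 by (ii). If a cluster has one vertex on the link, then its other vertices (at most two) are corners with a pivot of degree 5, and each gets at most 2. A pair with both vertices on the link gets at most 2. A triple with two vertices on the link contains a corner and gets at most $\ell(K)+2$, by (iii). This proves the claim.

If $s=d-5$, then $w$ gives away at most $L+2s$. Indeed, Lemma~\ref{triple} shows that $w$ does not act in (R4) as a vertex $b_i$. It does not act as $c_2$ either, since then $v_1$ would be hooked to $w$ along $b_1$, contrary to Lemma~\ref{hook}. A triple with two vertices on the link gets at most $\ell(K)+2$, as above. The corners in any other cluster together get at most 2 by (R1). For a pair with one vertex on the link they get only 1, and Lemma~\ref{hook} matches the units given by (R3) with distinct pairs of this kind. This proves the bound $L+2s$.

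By Lemma~\ref{corners}(b) we have $s\le d-5$. So $w$ gives away at most $L+8$ if $d=8$, and at most $L+4$ if $d=7$. At most two clusters meet the link, so $L\le4$. This finishes the case $d=8$.

When $d=7$, we need $L\le2$. This is clear unless two clusters meet the link $u_1\cdots u_7$. Up to symmetry, the 5-vertices on the link are then $u_1,u_2,u_5$ or $u_1,u_4$. If $u_{i-2}$ and $u_{i+2}$ are both 5-vertices, then they are nonadjacent corners of $u_i$ that share the pivot $w$, so $u_i$ is major by Lemmas~\ref{opposite} and~\ref{corners}(a). Thus in the first case $u_3$ and $u_7$ are major, $w$ gives nothing to $u_5$, and $L=2$. In the second case $u_6$ is major, so (R2) gives each of $u_1$ and $u_4$ at most 1 from $w$, and gives nothing to one that is a single. If $w$ also gives charge to one of them by (R4), then $s=1$ by Lemma~\ref{triple}, so the other is a single. Again $L\le2$.
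\end{proof}

\section{Reducibility}\label{reducibility}

We begin with short separating cycles. For $U\subseteq V(G)$, we write $\alpha(U)$ and $\sigma(U)$ for the values of $\alpha$ and $\sigma$ on the subgraph induced by $U$. Minimality gives $\sigma(U)\ge1$ when $U$ is nonempty and proper. The next lemma improves this by the weight of one vertex, which is enough to handle 4-cycles and 5-cycles.

\begin{lem}\label{hub}
If $U$ is nonempty and $G-U$ is connected with at least two vertices, then $\sigma(U)\ge5$.
\end{lem}

\begin{proof}
Contract $G-U$ to a single vertex, obtaining a smaller planar graph $H$. If $\alpha(H)=\alpha(U)$, then $\sigma(U)=\sigma(H)+4\ge5$. Otherwise some maximum independent set in $U$ has no neighbor in $G-U$. Then $\alpha(G)\ge\alpha(U)+\alpha(G-U)$, so $\sigma(G)\ge2$, a contradiction.
\end{proof}

\begin{lem}\label{cycles}
The graph $G$ has no separating cycle of length at most 4, and no 5-cycle with at least two vertices on each side.
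\end{lem}

\begin{proof}
Let $C$ be a shortest cycle of either kind, let $k$ be its length, and let $U_1$ and $U_2$ be the sets of vertices on its two sides. A chord of $C$ would give a shorter separating cycle, so $C$ is induced. Since $G$ is a triangulation, it follows that each $U_i$ is connected and contains a neighbor of every vertex of $C$. So Lemma~\ref{hub} applies to $U_i\cup Y$ for each $Y\subsetneq V(C)$, and
\begin{equation}\label{block}
\alpha(U_i\cup Y)=\alpha(U_i)\quad\Longrightarrow\quad\sigma(U_i)\ge5+4|Y|.
\end{equation}
In particular $\sigma(U_i)\ge5$. If $\alpha(G)>\alpha(U_1)+\alpha(U_2)$, then $\sigma(G)\ge5+5+17-4k>0$. Hence $\alpha(G)=\alpha(U_1)+\alpha(U_2)$, and so
\begin{equation}\label{sum}
\sigma(U_1)+\sigma(U_2)\le4k.
\end{equation}

Say that $U_i$ \emph{blocks} a vertex $x$ of $C$ if $\alpha(U_i\cup\{x\})=\alpha(U_i)$. If neither side blocks $x$, then $x$ extends the union of a maximum independent set in $U_1$ and one in $U_2$, which is impossible. So each vertex of $C$ is blocked by some side. By~\eqref{block}, a side that blocks a vertex has $\sigma\ge9$, and a side that blocks two adjacent vertices has $\sigma\ge13$. Either both sides block a vertex, or one side blocks all of $C$. In each case $\sigma(U_1)+\sigma(U_2)\ge18$, so $k=5$.

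As $C$ is odd, one side, say $U_1$, blocks two adjacent vertices. Now~\eqref{sum} gives $13\le\sigma(U_1)\le15$ and $\sigma(U_2)\le7$. Thus $U_2$ blocks nothing, and $U_1$ blocks every vertex of $C$. Let $x,y,z$ be consecutive on $C$. Since $\sigma(U_1)<17$, by~\eqref{block} the set $U_1\cup\{x,y,z\}$ contains an independent set of size $\alpha(U_1)+1$. This set has more than one vertex of $C$, so it contains $x$ and $z$. Consequently, for each independent $T\subseteq V(C)$, there is an independent set of size $\alpha(U_1)-1$ in $U_1$ with no neighbor in $T$.

Form $H$ from $G$ by contracting $U_1$ to a vertex $h$. Since $|U_1|\ge2$, we have $\sigma(H)\ge1$. Let $I$ be a maximum independent set in $H$. If $h\in I$, then replace $h$ by a maximum independent set in $U_1$. If $h\notin I$, then add to $I$ the set found above for $T=I\cap V(C)$. In both cases $\alpha(G)\ge\alpha(H)+\alpha(U_1)-1$. Therefore $\sigma(G)\ge\sigma(H)+\sigma(U_1)-13\ge1$, a contradiction.
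\end{proof}

The passage from Lemma~\ref{cycles} to Lemma~\ref{local} is due to Birkhoff~\cite{Birkhoff}; we include the argument.

\begin{proof}[Proof of Lemma~\ref{local}]
Since $|G|\ge9$, the link of a vertex of degree at most 4 would be separating. So $G$ has minimum degree 5. A chord of a link would lie in a separating 3-cycle, so links are induced. For each $x\in N(w)$, the neighbors of $x$ outside $N[w]$ form a path on $d(x)-3$ vertices joining the two corners of $w$ at $x$. If a vertex outside $N[w]$ has two neighbors on the link, then by Lemma~\ref{cycles} they are consecutive and it is the corner across them. Hence these paths together form a cycle, the ring.

Suppose that the ring has a chord $rr'$, and choose neighbors $x$ of $r$ and $x'$ of $r'$ on the link. If $x$ and $x'$ are equal or adjacent, then $r,x,x',r'$ lie on a cycle of length at most 4 that separates the two arcs of the ring between $r$ and $r'$. Otherwise the 5-cycle $rxwx'r'$ separates these arcs, and also the two arcs of the link. Both cases contradict Lemma~\ref{cycles}.
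\end{proof}

All remaining reductions are built from one operation, which is also the basis of~\cite{Albertson} and~\cite{CR}. Let $h$ be a vertex of a planar graph $H$. In a \emph{step at $h$} we do one of two things. We may delete $N[h]$. Or we may \emph{keep} two nonadjacent neighbors $a$ and $b$ of $h$, which means that we delete the other neighbors of $h$ and contract the path $ahb$ to a single vertex. The resulting graph $H'$ is planar, and $\alpha(H)\ge\alpha(H')+1$: given an independent set in $H'$, we replace the contracted vertex by $a$ and $b$ if it is present, and otherwise we add $h$.

We say that the step \emph{uses} $|H|-|H'|$ vertices. This is $d_H(h)$ if we keep two neighbors, and $d_H(h)+1$ if not. As $K_5$ is not planar, a vertex of degree at most 4 always admits a step that uses at most 4 vertices. A step at $h$ does not increase the degree of any vertex outside $N[h]$. If $j$ steps, starting from $G$, use $p$ vertices in total and leave a graph $H$ (possibly empty), then
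\begin{equation}\label{steps}
\sigma(G)\ge\sigma(H)+17j-4p.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{opposite}]
Let $v$ and $w$ be opposite 5-vertices. Each has three neighbors that are not adjacent to the other, and these induce a path. Take a step at $v$ and then one at $w$, each time keeping the ends of this path. The steps use $5+3$ vertices, so~\eqref{steps} gives $\sigma(G)\ge2$, a contradiction.
\end{proof}

\begin{lem}\label{budget}
Any $j\ge1$ steps starting from $G$ use at least $4j+1$ vertices. If $j\ge4$, then they use at least $4j+2$.
\end{lem}

\begin{proof}
Both statements follow from~\eqref{steps} and minimality, unless $j=4$, $p=17$, and $H$ is empty. So it suffices to show that $|G|>17$. Let $G$ have $n_5$ vertices of degree 5 and $n'$ others. By Euler's formula $n_5\ge12$, and the degrees of the other vertices sum to $6n'+n_5-12$. By Lemma~\ref{opposite}, each 5-vertex has at least three neighbors of larger degree, and at most half the neighbors of any vertex are 5-vertices. Thus $6n_5\le6n'+n_5-12$. So $n'\ge12$ and $|G|\ge24$.
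\end{proof}

Our next reductions take place around a vertex $w$. We need one fact about its ring.
\begin{itemize}
\item[($*$)] If two corners of $w$, at least one of degree 5, have a common neighbor on the ring, then they share a pivot of degree 6. In particular, they are opposite.
\end{itemize}
Indeed, otherwise the common neighbor is itself a corner and both its pivots have degree 5. The 5-corner is then opposite to one of these pivots, contrary to Lemma~\ref{opposite}.

A 5-corner $v$ of $w$ has two neighbors on the link of $w$, two on the ring, and one \emph{far} neighbor at distance 3 from $w$. The \emph{standard step} at $v$ keeps its two neighbors on the ring. Let $S$ be an independent set of 5-corners of $w$, and let $X(S)$ be the set of vertices on the link with no neighbor in $S$. By ($*$) and Lemma~\ref{opposite}, no two vertices of $S$ have a common neighbor on the ring. So we can take the standard steps at all vertices of $S$, one after another. They use at most $3|S|+d(w)-|X(S)|$ vertices, and afterward the neighborhood of $w$ is $X(S)$. Now take a step at $w$. Altogether, these $|S|+1$ steps use at most
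\begin{equation}\label{wheel}
d(w)+3|S|
\end{equation}
vertices if we keep two nonadjacent vertices of $X(S)$, and at most one more if we do not.

\begin{proof}[Proof of Lemma~\ref{corners}]
For (a), let $S$ consist of the two 5-corners. In either position $X(S)$ contains two nonadjacent vertices. By~\eqref{wheel}, three steps use at most 12 vertices, contrary to Lemma~\ref{budget}.

For (b), let $d=d(w)$. Vertices in distinct clusters are nonadjacent, so if $s(w)\ge d-4$, then we can choose $S$ with $|S|=d-4$. Now $d-3\ge4$ steps use at most $d+3(d-4)+1=4(d-3)+1$ vertices, again contrary to Lemma~\ref{budget}.
\end{proof}

\begin{lem}\label{eight}
If $S$ is an independent set of three 5-corners of an 8-vertex, then their six pivots are distinct, and the two vertices of $X(S)$ are adjacent.
\end{lem}

\begin{proof}
Otherwise $X(S)$ contains two nonadjacent vertices. By~\eqref{wheel}, four steps use at most 17 vertices, contrary to Lemma~\ref{budget}.
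\end{proof}

\begin{proof}[Proof of Lemma~\ref{flat}]
The vertices $v,y,y'$ are pairwise opposite. The common neighbors of $y$ and $y'$ are $x$ and one vertex on the ring of $v$. So $y$ has three neighbors adjacent to neither $v$ nor $y'$, and they induce a path; the same holds for $y'$. Take steps at $y$ and then $y'$, each time keeping the ends of this path, and then delete what remains of $N[v]$. These three steps use $6+4+3=13$ vertices and delete all of $N(v)$. A further 6-corner of $v$, or a 5-vertex on the ring of $v$, that is adjacent to neither $y$ nor $y'$ is still present and now has degree at most 4. A step at that vertex contradicts Lemma~\ref{budget}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hook}]
Let $d=d(w)$. Label the link of $w$ as $u_1\cdots u_d$ so that $v$ has pivots $u_1$ and $u_2$, with $x=u_2$. Let $y$ be the 6-corner of $w$ across $u_2u_3$. As in Figure~\ref{fig}(b), let the link of $v$ be $u_1u_2mfg$ and let that of $y$ be $u_2u_3m'r'rm$. By Lemma~\ref{local}, the vertices $g,m,m'$ are on the ring of $w$, the vertices $f,r,r'$ are at distance 3 from $w$, and all six are distinct. Choose an independent set $S$ of $d-5$ corners of degree 5 with $v\in S$, and let $X=X(S)$.

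\smallskip
\noindent\textbf{Claim.} \textit{Vertex $y$ has a neighbor in $S$.}

Suppose not. First let $d=7$ and suppose that $X\setminus\{u_3\}$ contains two nonadjacent vertices. Take the standard steps at $S$, and keep these two vertices in a step at $w$. This uses at most 13 vertices and deletes $u_2$ and $u_3$. Now $y$ has degree at most 4, and a step at $y$ contradicts Lemma~\ref{budget}. So if $d=7$, then $|X|=3$ and $u_3\in X$. If $d=8$, then Lemma~\ref{eight} applies. In both cases the pivots of the vertices in $S$ are distinct, $|X|=10-d$, and $X$ has a vertex $u$ other than $u_3$ and $u_d$. Note that $u$ is not adjacent to $u_1$.

Take the standard steps at $S\setminus\{v\}$. Next take a step at $v$ keeping $u_1$ and $f$, and a step at $y$ keeping $m'$ and $r$. Finally, take a step at $w$ keeping $u$ and the vertex formed from $u_1$ and $f$. Each step at a vertex of $S$ uses at most 5 vertices. If $u_3\in X$, then the steps at $y$ and $w$ use at most 4 and $10-d$; otherwise they use at most 3 and $11-d$. So these $d-3$ steps use at most
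\[
5(d-5)+14-d=4(d-3)+1
\]
vertices, contrary to Lemma~\ref{budget}.

Two points about these steps need checking. First, $m'$ may have been kept in the standard step at some $v'\in S$, and so identified with another neighbor of $v'$. By ($*$), vertex $y$ is then the corner of $v'$ across $u_3m'$. Its neighbors on the ring of $v'$ are $u_2$ and $r'$, so $r$ is at distance 3 from $v'$. Hence $r$ is not adjacent to the vertex that contains $m'$, and we can keep these two. Second, $f$ or $r$ may already have been deleted, as the far neighbor of another vertex of $S$. In that case, at $v$ or $y$ we delete the closed neighborhood instead. The degree is at least 1 less than we allowed, so the bound is unchanged. If this happens at $v$, then $u_1$ is deleted, and we do the same at $w$. This proves the claim.

\smallskip
Let $v'\in S$ be adjacent to $y$. By Lemma~\ref{local}, vertex $u_3$ has degree 5, and $v'$ is the corner of $w$ across $u_3u_4$. The link of the 6-vertex $u_2$ is $wu_1vmyu_3$. Both $u_1$ and $m$ are opposite to $u_3$, so neither is a 5-vertex. The corners of $u_2$ across the antipodal edges $u_1v$ and $yu_3$ are $g$ and $v'$, so by Lemma~\ref{corners}(a) vertex $g$ is not a 5-vertex. Since $v$ is not a single, its cluster is the pair $\{v,f\}$. The corners of $u_2$ across the antipodal edges $vm$ and $u_3w$ are $f$ and $u_4$, so $u_4$ is not a 5-vertex. Thus $\{u_3,v'\}$ is the required pair.
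\end{proof}

\begin{proof}[Proof of Lemma~\ref{triple}]
By symmetry let $w=b_3$. The vertices $a_2,v_3,a_1$ are consecutive on the link of $w$; let $u$ be the next vertex after $a_1$. The corners of $w$ across $a_2v_3$ and $v_3a_1$ are $v_1$ and $v_2$.

Suppose that $d(w)=8$ and that $v'$ and $v''$ are corners of $w$ in two further clusters. By Lemma~\ref{eight}, applied to $\{v_1,v',v''\}$ and to $\{v_2,v',v''\}$, none of $a_2,v_3,a_1$ is a pivot of $v'$ or $v''$. The same lemma now gives $X(\{v_1,v',v''\})=\{a_1,u\}$. But then $X(\{v_2,v',v''\})=\{a_2,u\}$, and these two vertices are nonadjacent, a contradiction.

Suppose instead that $d(w)=7$, that $d(b_2)=6$ (by symmetry), and that $w$ has a 5-corner $v'$ outside the triple. Let $S=\{v_1,v'\}$ and $X=X(S)$, and let the link of $b_2$ be $v_2a_1poqa_3$. The vertices $c_2,b_1,v_1,v_2,b_2,p$ are consecutive on the ring of $w$, while $a_3,o,q$ are at distance 3 from $w$. Since $c_2$ is opposite to $v_1$ and $p$ is opposite to $v_2$, neither is a 5-vertex. So $v'$ is adjacent to neither $b_1$ nor $b_2$.

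If $X\setminus\{a_1\}$ contains two nonadjacent vertices, then take the standard steps at $S$, and keep these two vertices in a step at $w$. This uses at most 13 vertices and deletes $a_1$ and $a_3$. Now $b_2$ has degree at most 4, and a step at $b_2$ contradicts Lemma~\ref{budget}.

Hence $|X|=3$ and $a_1\in X$, so the four pivots of $v_1$ and $v'$ are distinct and do not include $a_1$. If $v'$ were adjacent to $p$, then $p$ would be the corner across $a_1u$ and $u$ would be a 5-vertex. This is impossible, since $u$ is opposite to $v_3$. So the standard step at $v'$ does not affect $b_1$ or $p$. Take this step, then a step at $v_1$ keeping $v_3$ and $b_1$, and then a step at $b_2$ keeping $p$ and $q$. (If $q$ was deleted as the far neighbor of $v'$, then delete the closed neighborhood of $b_2$ instead.) These steps use at most $5+5+4$ vertices. The neighbors of $w$ are now the two vertices of $X\setminus\{a_1\}$ and the vertex formed from $v_3$ and $b_1$. The last is adjacent to neither of the others, since the only neighbors of $v_3$ and $b_1$ on the link of $w$ were $a_1$ and $a_2$. So a fourth step, at $w$, uses 3 vertices. The total is at most 17, contrary to Lemma~\ref{budget}.
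\end{proof}

\section*{Acknowledgments}

This paper builds on the work of Albertson~\cite{Albertson} and of Cranston and Rabern~\cite{CR}. The operation that we call a step comes from their papers, as do Lemma~\ref{opposite} and the case of 3-cycles in Lemma~\ref{cycles}, in the forms needed for their bounds. The first three steps in the proof of Lemma~\ref{flat} are a case of~\cite[Lemma~17]{CR}. Sending charge across an edge to an opposite vertex is a known device; it appears, for example, in the work of Luko\v{t}ka, Maz\'ak, and Zhu~\cite{LMZ} on 4-degenerate subgraphs.

\end{document}
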